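\documentclass[fleqn]{article}
\usepackage{stmaryrd,amssymb,amsmath,amsthm}

\title{A Complete Algebra of Backtracking Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\BT}{\ensuremath{\mathrm{BT}}}
\newcommand{\nb}{\mathord{\sim}}
\newcommand{\any}{\mathsf{any}}
\newcommand{\bg}{\mathsf{beg}}
\newcommand{\en}{\mathsf{end}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\clr}{\mathsf{clr}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\at}{\mathord{!}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\sub}{\sqsubseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
The regular expressions of Perl, JavaScript and similar languages differ
from classical ones in that their matches are ordered by priority. Choice
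is not commutative, left distributivity fails, and Kleene algebra is
unsound. We give a finite set of equations and conditional equations that
is sound and complete for contextual equivalence of such expressions. It
covers ordered choice, greedy and lazy iteration, capture groups, atomic
groups, and lookahead and lookbehind used as tests. Its only fixed point
rule has a single unknown.

The proof deletes repeated outcomes from a backtracking search. What
remains is a tree of bounded width, and induction on the width reduces
branching recursion to deterministic recursion. The same argument shows
that every prioritized automaton is equivalent to an expression. Without
lookarounds this fails for an automaton with two states.
\end{abstract}

\section{Introduction}

A regular expression in a programming language is a search procedure.
Started at a position in a text, it offers its matches one after another:
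those of a left alternative before those of a right one, and those of a
further iteration before or after the exit from the loop, according to
whether the loop is \emph{greedy} or \emph{lazy}. The first match that the
rest of the pattern accepts is reported, along with the positions recorded
by \emph{capture groups}. Two expressions are \emph{equivalent} if one may
replace the other in every context without changing this report.

For classical regular expressions, equivalence was axiomatized by
Salomaa~\cite{Sal} and Kozen~\cite{Koz}. Nakamura~\cite{Nak} asks whether
complete systems of this kind extend to the operators of practical
expressions, and provides one for lookahead with ordinary, unordered
union. For the ordered semantics, Barri\`ere, Deng and
Pit-Claudel~\cite{BDP} define contextual equivalence and prove or refute
individual laws. To our knowledge no complete axiomatization was known
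once priorities are taken into account, even for choice, concatenation and
iteration alone.

We give such an axiomatization, called \BT. It is finite for each finite
alphabet and finite set of capture registers. Completeness concerns closed
terms. Lookarounds may be nested freely, but captures made inside them are
discarded. Backreferences are excluded, and some such exclusion is
necessary: with them language equivalence is undecidable~\cite{Fre}, while
inequivalence is recursively enumerable, so no effective complete system
exists.

The main difficulty is that, without left distributivity, systems of
recursion equations cannot be solved by eliminating unknowns. We get round
this with the law $x+y+x=x+y$, the disjunctive form of an identity for
memorizing valuations in proposition algebra~\cite{BP}. It permits the
deletion of outcomes that were offered before. After deletion the search
tree has boundedly many nodes on each level, and at most one child of a
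node has a subtree as wide as that of the node itself. A lookaround can
select this child, and for the recursion along selected children
elimination does work.

Section~\ref{sec:mot} illustrates the problem. The axioms are given in
Section~\ref{sec:alg} and the semantics in Section~\ref{sec:sem}.
Completeness is proved in three stages, in
Sections~\ref{sec:empty}--\ref{sec:main}, and is extended to atomic groups
in Section~\ref{sec:atomic}. Section~\ref{sec:exp} compares expressions
with automata, and Section~\ref{sec:conc} lists remaining questions and
related work.

\section{Motivation for an algebra of backtracking}
\label{sec:mot}

Tools that simplify regular expressions apply equations, and plausible
equations can be wrong: unsound rewrites in an existing optimizer are
exhibited in~\cite{BDP}. Write $+$ for ordered choice, $x^*$ for greedy
iteration and $x^\circ$ for lazy iteration. On the text $ab$, the
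expression $a+ab$ reports $a$, whereas $ab+a$ reports $ab$. On the same
text,
\[(1+a)(b+a)\ \text{ reports } a,\qquad
(1+a)b+(1+a)a\ \text{ reports } ab.\]
So commutativity and left distributivity both fail.

There are also valid laws that relate the two iterations, such as
\[a^*(ba^*)^\circ=b^\circ(ab^\circ)^*.\]
Both sides satisfy $X=aX+1+bX$. The two occurrences of $X$ cannot be
collected into one, because the exit $1$ lies between them. In a system
with several unknowns such occurrences multiply under substitution. A
complete calculus has to identify the solutions of these systems, and a
finite one has to do so without a separate rule for each of them.

\section{Backtracking algebra}
\label{sec:alg}

Fix a finite nonempty alphabet $A$ and a finite, possibly empty set $G$ of
\emph{registers}. The constants are $0$, $1$, the letters $a\in A$, and
for each $g\in G$ two \emph{writes}: $\set_g$ stores the current position
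in $g$, and $\clr_g$ makes $g$ undefined. The operations are
\[x+y,\qquad xy,\qquad x^*,\qquad x^\circ,\qquad \neg x,\qquad \nb x.\]
The last two are the \emph{lookarounds}: negative lookahead and negative
lookbehind. Unary operations bind strongest. A capture group around $e$ is
$\set_g\,e\,\set_{g'}$, with one register for each boundary. The resetting
of groups at the start of an iteration, as in JavaScript, is expressed
with $\clr_g$. We abbreviate
\begin{align*}
&F(x)=\neg\neg x,\qquad B(x)=\neg\nb x,\\
&\any=\textstyle\sum_{a\in A}a,\qquad \en=\neg\any,\qquad \bg=\nb\any.
\end{align*}
Thus $F$ and $B$ are positive lookahead and lookbehind. Furthermore
$x\sub y$ stands for the equation $y+x=y$, and $\gd(x)$, read as ``$x$ is
guarded'', stands for $x\sub\any\,\any^*$.

The axioms of \BT\ are in Tables~\ref{tab:core} and~\ref{tab:test}. There
$x,y,z,u,v$ are variables, $a,b$ range over letters and $k,k'$ over
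writes, $s,t$ stand for $\neg u,\neg v$, and $d$ is a letter, a write or
$\neg u$. From now on, asserting $e=f$ for terms means that this equation
is derivable from \BT\ in conditional equational logic.

\begin{table}[t]
\hrule
\begin{align*}
&\text{(A1)}&&(x+y)+z=x+(y+z),\qquad x+0=x=0+x\\
&\text{(A2)}&&x+y+x=x+y\\
&\text{(A3)}&&(xy)z=x(yz),\qquad 1x=x=x1,\qquad 0x=0=x0\\
&\text{(A4)}&&(x+y)z=xz+yz\\
&\text{(A5)}&&d(x+y)=dx+dy\\[1mm]
&\text{(I1)}&&\gd(a),\qquad \gd(x)\to\gd(yxz)\\
&\text{(I2)}&&\gd(x)\to x^*=xx^*+1\ \wedge\ x^\circ=1+xx^\circ\\
&\text{(I3)}&&z\sub1\to(x+z+y)^*=(x+y)^*\ \wedge\ (x+z+y)^\circ=(x+y)^\circ\\
&\text{(I4)}&&\gd(x)\ \wedge\ y=u+xy+v\ \wedge\ z=u+xz+v\ \to\ y=z
\end{align*}
\hrule
\caption{Axioms for choice, concatenation and iteration}
\label{tab:core}
\end{table}

\begin{table}[t]
\hrule
\begin{align*}
&\text{(T1)}&&\neg0=1,\qquad\neg1=0,\qquad s+t=\neg(\neg s\,\neg t),\\
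&&&\text{and a finite basis of Boolean algebra for $+,\cdot,\neg,0,1$,}\\
&&&\text{with each variable $u$ replaced by $\neg u$}\\
&\text{(T2)}&&\nb x=F(\nb x),\qquad \nb t=\neg t\\
&\text{(T3)}&&\neg x\,x=0,\qquad x\,\nb x=0\\
&\text{(T4)}&&\neg(x+y)=\neg x\,\neg y,\qquad \nb(x+y)=\nb x\,\nb y\\
&\text{(T5)}&&F(xy)=F(xF(y)),\qquad B(xy)=B(B(x)y)\\
&\text{(T6)}&&F(at)\,a=at,\qquad a\,B(ta)=ta\\
&\text{(T7)}&&F(bx)\,a=0,\qquad a\,B(xb)=0\qquad(a\ne b)\\
&\text{(T8)}&&F(\any^*\,\en)=1,\qquad B(\bg\,\any^*)=1\\
&\text{(T9)}&&B(xy^\circ)=B(xy^*)=B(x+xy^*y)\\[1mm]
&\text{(W1)}&&kk'=k'\ \text{ (same register)},\qquad
kk'=k'k\ \text{ (different registers)}\\
&\text{(W2)}&&kt=tk,\qquad \clr_g\,a=a\,\clr_g\\
&\text{(W3)}&&1+k=1,\qquad k+1=k
\end{align*}
\hrule
\caption{Axioms for lookarounds and writes}
\label{tab:test}
\end{table}

A \emph{test} is a term provably equal to some $\neg e$. By T1, T2 and T4
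the tests form a Boolean algebra that contains every $\nb e$. We use $s,t$
for arbitrary tests.

\begin{lemma}\label{lem:basic}
The following hold in \BT.
\begin{enumerate}
\item $\sub$ is a preorder in which $x+y$ is a least upper bound of $x$
and $y$. It is preserved by right multiplication, and by left
multiplication with a term that distributes over $+$. Also $tx\sub x$ and
$kx\sub x\sub kx$.
\item $F$ and $B$ preserve $+$ and fix tests. Moreover $F(x)x=x$,
$F(tx)=tF(x)$, $B(xt)=B(x)t$, $F(kx)=F(x)$ and $B(xk)=B(x)$.
\item $tx+\neg t\,y=\neg t\,y+tx$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A1 and A2 give $x+x=x$ and $x,y\sub x+y$. If $x\sub y\sub z$, then
$z+x=z+y+x=z+y=z$. If $x,y\sub z$, then $z+x+y=z$. The rest follows from
distributivity, $1+t=1$ and W3.

(2) The first statement follows from T1, T2 and T4. By T3,
$x=(F(x)+\neg x)x=F(x)x$. The equations with $t$ follow from T5. Next,
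$F(k)=F(k+1)=1$, so $F(kx)=F(kF(x))=F(F(x)k)=F(x)$, and symmetrically for
$B$.

(3) Multiply the left-hand side on the left by $\neg t+t=1$ and
distribute.
\end{proof}

\begin{definition}
An \textbf{exit} is a possibly empty product $\sigma$ of writes. A
\textbf{step} is a term $\tau ap$, where $\tau$ is a possibly empty
product of constants $\set_g$ and $a\in A$; the term $p$ is its
\textbf{target}. Exits and steps are \textbf{branches}. A \textbf{basic
form} is a finite sum of terms $t\beta$, with $\beta$ a branch and $t$ a
closed test, its \textbf{guard}. A \textbf{state set} is a finite set $Q$
of closed terms, each provably equal to a chosen basic form with targets
in $Q$.
\end{definition}

Call a term \emph{proper} if the body of each iteration in it is a sum of
products that each have a letter as a factor.

\begin{lemma}\label{lem:states}
Every closed term $e$ belongs to a state set whose guards are products of
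lookarounds occurring in $e$. Moreover, $e$ is provably equal to a proper
term.
\end{lemma}

\begin{proof}
We first allow arbitrary writes in steps, and construct $Q_e$ by induction
on $e$. For a constant or a lookaround take $\{e,1\}$. Further put
\begin{align*}
Q_{e+f}&=\{e+f\}\cup Q_e\cup Q_f,\\
Q_{ef}&=\{pf\mid p\in Q_e\}\cup Q_f,\\
Q_{e^*}&=\{e^*\}\cup\{pe^*\mid p\in Q_e\}.
\end{align*}
The case of a sum is clear. To expand $pf$, expand $p$ and apply A4. In
each summand $t\sigma f$ that comes from an exit, expand $f$ and apply A5
and W2. For $e^*$, let $\hat e$ be the basic form of $e$ without its
exits. Since $t\sigma\sub1$, axiom I3 gives $e^*=\hat e^*$. Since $\hat e$
is guarded, I2 gives $e^*=\hat ee^*+1$, which yields a basic form. Now
$pe^*$ is expanded as $pf$ was. Lazy iteration is treated alike.

To remove the constants $\clr_g$ from steps, pass to the terms $\rho p$,
where $p\in Q_e$ and $\rho$ is a possibly empty product of distinct such
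constants. By W1 every product of writes equals some $\tau\rho$, and
$\tau\rho\,ap=\tau a(\rho p)$ by W2.

If $e$ is proper, then so are $\hat e^*$ and $\hat e^\circ$. Hence the
last statement follows by induction on $e$.
\end{proof}

A union of two state sets is a state set, so any two closed terms lie in a
common one.

\section{Matchers}
\label{sec:sem}

A \emph{point} is a pair $\pi=(w,i)$ with $w\in A^*$ and $0\le i\le|w|$.
If $i<|w|$, it has a \emph{next letter} and a \emph{successor}
$\pi^+=(w,i+1)$. A \emph{result} at $\pi$ is a pair $(j,\mu)$ of an
\emph{end} $j$, with $i\le j\le|w|$, and an \emph{effect} $\mu$, which is
a partial function from $G$ to $\{i,\dots,j\}\cup\{\bot\}$. The result
\emph{writes} the registers in the domain of $\mu$. A \emph{matcher}
assigns to every point a list of results with distinct ends.

For lists $L,L'$, let $L\oplus L'$ be $L$ followed by those results of
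$L'$ whose ends do not occur in $L$. Let $\mu\triangleright L$ arise from
$L$ by extending each effect with the values of $\mu$ on the registers
that it does not write. The operations on matchers at $\pi=(w,i)$ are
\begin{align*}
(x+y)(\pi)&=x(\pi)\oplus y(\pi),\\
(xy)(\pi)&=\textstyle\bigoplus_{(j,\mu)\in x(\pi)}\mu\triangleright y(w,j),\\
x^*(\pi)&=\textstyle\Big(\bigoplus_{(j,\mu)\in x(\pi),\,j>i}
\mu\triangleright x^*(w,j)\Big)\oplus[(i,\emptyset)],\\
x^\circ(\pi)&=[(i,\emptyset)]\oplus
\textstyle\bigoplus_{(j,\mu)\in x(\pi),\,j>i}\mu\triangleright x^\circ(w,j),
\end{align*}
where the large sums follow the order of $x(\pi)$. Thus empty iterations
are rejected, as in JavaScript. The matcher $0$ has no results. The
matchers $1$, $\set_g$ and $\clr_g$ have one result, with end $i$ and
effect $\emptyset$, $g\mapsto i$ and $g\mapsto\bot$ respectively. The
matcher $a$ has the result $(i+1,\emptyset)$ if the next letter is $a$,
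and none otherwise. Finally, $\neg x$ behaves as $1$ if $x(\pi)$ is empty,
and $\nb x$ behaves as $1$ if $i$ is not an end of $x$ at any point of
$w$. Otherwise they behave as $0$.

A closed term $e$ denotes a matcher $\sem e$. We write $e\equiv f$ if
$\sem e=\sem f$. A closed test is \emph{true} where it has a result.

\begin{theorem}[Soundness]\label{thm:sound}
The algebra of matchers satisfies \BT.
\end{theorem}

\begin{proof}
A1 and A2 are properties of $\oplus$. In the sum that defines $xy$, a
second entry with the same end $j$ would contribute only ends that are
already present. So it does not matter whether repeated ends are deleted
before or after forming that sum, and A3 and A4 follow from the
corresponding laws for concatenation of lists. A5 holds because $d$ has at
most one result.

The relation $x\sub y$ says that at every point each end of $x$ is an end
of $y$. Hence $\gd(x)$ says that $x$ always consumes a letter, and
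$z\sub1$ that $z$ never does. This gives I1--I3 and W3, and I4 follows by
induction on $|w|-i$. The relations ``$j$ is an end at $(w,i)$'' of a sum,
product and iteration are the union, composition and reflexive transitive
closure of those of the arguments. Lookarounds depend only on these
relations, which gives T1--T9. W1 and W2 are immediate.
\end{proof}

The first paragraph of this proof also shows that deleting repeated ends
does not affect the first match of a backtracking search. The
\emph{report} of $e$ on $w$ is failure if $\sem e(w,0)$ is empty.
Otherwise it is the first result, with $\bot$ filled in for unwritten
registers.

\begin{proposition}\label{prop:ctx}
$e\equiv f$ if and only if $C[e]$ and $C[f]$ have the same report on every
word, for every closed context $C$.
\end{proposition}

\begin{proof}
One direction is compositionality. Suppose the lists differ at $(w,i)$.
Let $u$ consist of the first $i$ letters of $w$, and let
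$t_j=F(\any^{|w|-j}\en)$, which in $w$ is true at $j$ only. If $j$ is an
end in just one list, use the context $u[\,]t_j$. If two ends $j,j'$ occur
in opposite orders, use $u[\,](t_j+t_{j'})$. Otherwise the effects for
some end $j$ differ at a register $g$. Then $u[\,]t_j$ works, unless one
effect omits $g$ and the other has value $\bot$. In that case use
$u\,\set_g[\,]t_j$.
\end{proof}

A set of points is \emph{regular} if it is a finite union of sets
$\{(uv,|u|)\mid u\in L,\ v\in L'\}$ with $L,L'$ regular languages. We use
B\"uchi's theorem~\cite{Buc} that a language is regular exactly when it is
definable in monadic second-order logic (MSO). Applied to words with a
marked position, it says that the regular sets of points are those defined
by MSO formulas with one free position variable.

\begin{lemma}\label{lem:mso}
Closed tests are true on regular sets. For a closed term $p$, the
following statements about $\sem p(w,i)$ are MSO-definable: $j$ is an end;
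end $j$ precedes end $j'$; the result with end $j$ gives $g$ the value
$j'$; it gives $g$ the value $\bot$.
\end{lemma}

\begin{proof}
The end relation is definable by induction on terms, since MSO expresses
transitive closure. This covers tests. Put $p$ in a state set. A
\emph{path} from $p$ chooses at each of the positions $i,\dots,j$ a
summand of the current basic form with a true guard. Before $j$ this is a
step that reads the next letter, whose target supplies the next basic
form, and at $j$ it is an exit. By soundness and induction on $|w|-i$, the
list $\sem p(w,i)$ is obtained by ordering the paths lexicographically and
keeping the first for each end. A path is coded by one set of positions
per summand. Being a path, the lexicographic order and the last write to
$g$ are first-order in these sets.
\end{proof}

In particular, emptiness of lists, inclusion of their ends, and the prefix
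relation between them define regular sets of points. This remains so if
the ends of another term are first removed from the lists. We use these
facts without further mention.

\section{Completeness for emptiness}
\label{sec:empty}

The first stage does not involve priorities. It makes case distinctions on
regular conditions available inside derivations.

\begin{theorem}\label{thm:empty}
If $e\equiv0$, then $e=0$.
\end{theorem}

The proof follows the method of atoms of Kozen and Parikh~\cite{KP}. We
begin with local equations for lookarounds.

\begin{lemma}\label{lem:local}
Let $e$ be closed and proper. There are finite sets $\Psi\ni F(e)$ and
$\Psi'\ni B(e)$ of closed tests such that
\begin{itemize}
\item each member of $\Psi$ equals a sum of terms $t$ and $tF(a\psi)$ with
$\psi\in\Psi$,
\item each member of $\Psi'$ equals a sum of terms $t$ and $B(\psi a)t$
with $\psi\in\Psi'$,
\end{itemize}
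where each $t$ is a product of lookarounds occurring in $e$.
\end{lemma}

\begin{proof}
For $\Psi$, apply $F$ to the state set and basic forms of
Lemma~\ref{lem:states}.

For $\Psi'$, write $x\simeq y$ if $B(tx)=B(ty)$ for all closed tests $t$.
We have $B(txy)=B(B(tx)y)$ and $B(t(x+y))=B(tx)+B(ty)$. So on closed terms
$\simeq$ is a congruence for sum and product, under which sum is
commutative and both distributive laws hold. Also $k\simeq1$, and
$y^\circ\simeq y^*\simeq1+y^*y$ by T9.

We claim that $e$ lies in a finite set $R_e$, each member of which is
$\simeq$ to a sum of terms $t$ and $rat$ with $r\in R_e$. For constants
and lookarounds take $\{e,1\}$, and for a sum take
$\{e+f\}\cup R_e\cup R_f$. For $ef$ take $R_e\cup\{er\mid r\in R_f\}$:
expand $r$, and then expand $e$ in each resulting summand $et$. The
summands of the form $t$ obtained for $ef$ are products of such summands
for $e$ and for $f$. A letter has none, so the body of a proper iteration
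has none. Hence $e^*\simeq1+e^*e$ has the required form over
$\{e^*\}\cup\{e^*r\mid r\in R_e\}$, and the terms $e^*r$ are expanded as
for a product. For $e^\circ$, add $e^\circ$ to this set. This proves the
claim. Take $\Psi'=\{B(r)\mid r\in R_e\}$ and use $B(rat)=B(B(r)a)t$.
\end{proof}

Call a term \emph{nonzero} if it is not provably equal to $0$. Let $\Phi$
be a finite set of closed tests. An \emph{atom} is a product with one
factor $\varphi$ or $\neg\varphi$ for each $\varphi\in\Phi$. A
\emph{chain} on $w=a_1\cdots a_n$ is a sequence of atoms
$\alpha_0,\dots,\alpha_n$ for which
\[\bg\,\alpha_0,\qquad \alpha_{i-1}a_i\alpha_i\quad(1\le i\le n),\qquad
\alpha_n\,\en\]
are all nonzero. We call $\Phi$ \emph{faithful} if in every chain each
$\alpha_i$ is true at $(w,i)$. A chain restricts to a chain for any subset
of $\Phi$, so finite unions of faithful sets are faithful.

\begin{lemma}\label{lem:faith}
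For closed proper $e$, some faithful set contains $\neg e$ and $\nb e$.
\end{lemma}

\begin{proof}
By induction on $e$, some faithful $\Phi$ contains all lookarounds
occurring in $e$. Add $\Psi$, $\Psi'$, $\neg e$ and $\nb e$, and consider
a chain for the enlarged set. The members of $\Phi$ have the correct signs
in all its atoms.

We treat $\varphi\in\Psi$ by downward induction on $i$. Let $\kappa$ be
$\alpha_ia_{i+1}\alpha_{i+1}$ if $i<n$, and $\alpha_n\en$ if $i=n$. Each
summand $\chi$ of the equation for $\varphi$ satisfies $\chi\kappa=\kappa$
if it is true at $(w,i)$, and $\chi\kappa=0$ otherwise. For the factor $t$
this holds because $\Phi$ is faithful. For a factor $F(a\psi)$ and $i<n$
it follows from T6, T7 and the induction hypothesis. For $i=n$ we have
$\en\,F(a\psi)=F(\en\,a\psi)=0$ by T3 and T4. By soundness, therefore,
$\varphi\kappa$ is $\kappa$ or $0$ according to the truth of $\varphi$. It
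is also $\kappa$ or $0$ according to the sign of $\varphi$ in $\alpha_i$.
Since $\kappa$ is nonzero, the sign is correct.

For $\Psi'$ use upward induction, multiplying $\bg\,\alpha_0$ and
$\alpha_{i-1}a_i\alpha_i$ on the right. Finally, the atoms of a chain are
nonzero, so $\neg e$ and $\nb e$ have signs opposite to those of $F(e)$
and $B(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}.]
We first show that, for any $\Phi$, every nonzero atom occurs in a chain.
Draw an edge from $\alpha$ to $\alpha'$ if some $\alpha a\alpha'$ is
nonzero. Let $t$ be the sum of a set of atoms that no edge leaves. Then
$ta\neg t=0$ for every $a$, so $t\,\any=t\,\any\,t$. Hence
$y=t\,\any^*\neg t$ satisfies $y=t\,\any\,y$, as does $0$, and I4 gives
\[t\,\any^*\,\neg t=0.\]
Apply this to the atoms reachable from some $\alpha$ with $\bg\,\alpha$
nonzero. Then $\bg=\bg\,t$, and by T8,
\[\neg t=B(\bg\,\any^*)\neg t=B(\bg\,t\,\any^*\neg t)=0.\]
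So all nonzero atoms are reachable. Next apply it to the atoms from which
no $\alpha$ with $\alpha\,\en$ nonzero is reachable. Then
$\en=\neg t\,\en$, and
\[t=tF(\any^*\en)=F(t\,\any^*\neg t\,\en)=0.\]
So every nonzero atom reaches such an $\alpha$. Joining the two paths
gives a chain.

Now let $e$ be nonzero, and without loss of generality proper. Since
$F(e)e=e$, the test $F(e)$ is nonzero. For the set of
Lemma~\ref{lem:faith}, some nonzero atom therefore has the factor
$\neg\neg e$. This atom occurs in a chain, so it is true at some point,
and $e\not\equiv0$.
\end{proof}

Every regular set $K$ is the truth set of a closed test $[K]$, namely a
sum of terms $B(\bg\,e)F(f\,\en)$ with classical expressions $e,f$. By the
theorem, closed tests with the same truth set are provably equal. We write
\[e=_Kf\quad\text{for}\quad[K]e=[K]f.\]
This equivalence relation respects sums and left multiplication by writes.
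It passes to regular subsets and to finite unions of the sets $K$. We
record three more consequences of the theorem.

\begin{description}
\item[Shifting.] Suppose every point of $K$ has next letter $a$ and
successor in $K'$. Then $[K]a\neg[K']=0$, so $[K]a=[K]a[K']$. Hence
$e=_{K'}f$ implies $\tau ae=_K\tau af$.

\item[Commuting.] Call closed terms $e,f$ \emph{apart} if at no point both
have a result. Then $e=F(e)e$ and $f=\neg F(e)f$, so $ex+fy=fy+ex$ by
Lemma~\ref{lem:basic}(3).

\item[Cells.] Given a state set $Q$, a \emph{cell} is a nonempty regular
set on which the next letter (or its absence) and the truth of all guards
are constant. A branch is \emph{enabled} on a cell $K$ if its guard is
true and, for a step, its letter is the next letter. Each $p\in Q$ is
$=_K$ to the sum of its enabled branches, in their given order. Every
regular set has a finite partition into cells, on which any finitely many
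further regular conditions may be assumed constant.
\end{description}

\section{Completeness for absorption}
\label{sec:abs}

The second stage shows that a summand can be deleted if its ends have all
been offered before.

\begin{theorem}\label{thm:abs}
Let $e,f$ be closed and $K$ regular. If at every point of $K$ each end of
$f$ is an end of $e$, then $e+f=_Ke$.
\end{theorem}

We need a class of systems for which elimination works. A closed term $d$
is \emph{deterministic} if it has at most one result at every point, and
both $\gd(d)$ and the open equation $d(x+y)=dx+dy$ are derivable.

\begin{lemma}\label{lem:det}
The terms $0$ and $t\tau a$, for a closed test $t$, are deterministic. If
$d,d'$ are deterministic, so is $dd'$. If they are also apart, then $d+d'$
and $d^*d'$ are deterministic.
\end{lemma}

\begin{proof}
Guardedness follows from I1 and Lemma~\ref{lem:basic}(1). The other
conditions are clear for $0$, $t\tau a$ and products, and follow by
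commuting for $d+d'$. The term $d^*d'$ has at most one result, because
$d'$ can succeed only where $d$ cannot be repeated. For
$Z=d^*d'x+d^*d'y$, unfolding and commuting give
\[Z=dd^*d'x+d'x+dd^*d'y+d'y=dZ+d'(x+y).\]
The term $d^*d'(x+y)$ satisfies the same equation, so it equals $Z$ by I4.
\end{proof}

A \emph{deterministic system} has the form
\[X_i=u_i+\textstyle\sum_{j=1}^n d_{ij}X_j+v_i\qquad(1\le i\le n),\]
where $u_i,v_i$ are closed, the $d_{ij}$ are deterministic, and
$d_{i1},\dots,d_{in}$ are pairwise apart for each $i$. A \emph{solution}
is a tuple of terms for which these equations are derivable.

\begin{proposition}\label{prop:sys}
A deterministic system has a solution in closed terms, and any two
solutions are provably equal.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $d=d_{nn}$. By
commuting, the last equation becomes
\[X_n=u_n+dX_n+\textstyle\sum_{j<n}d_{nj}X_j+v_n.\]
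Let $W=d^\circ u_n+\sum_{j<n}d^*d_{nj}X_j+d^*v_n$. Substitute $W$ for
$X_n$ on the right, distribute $d$ and commute. The outcome is
\[(u_n+dd^\circ u_n)+\textstyle\sum_{j<n}(dd^*d_{nj}X_j+d_{nj}X_j)
+(dd^*v_n+v_n),\]
which equals $W$ by I2. So by I4 the last equation is equivalent to
$X_n=W$. Substituting $W$ in the other equations, distributing and
commuting gives
\[X_i=(u_i+d_{in}d^\circ u_n)
+\textstyle\sum_{j<n}(d_{ij}+d_{in}d^*d_{nj})X_j+(d_{in}d^*v_n+v_i).\]
The new coefficients are deterministic by Lemma~\ref{lem:det}. Those in
one row are pairwise apart: after $d_{in}$ there is just one position
where the repetition of $d$ stops, and at most one $d_{nj}$ succeeds
there. The induction hypothesis now applies.
\end{proof}

\begin{lemma}\label{lem:incl}
Let the $d_{ij}$ be as in a deterministic system, and let $l_i,r_i$ be
closed. If $l_i\sub r_i+\sum_jd_{ij}l_j$ and $\sum_jd_{ij}r_j\sub r_i$ for
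all $i$, then $l_i\sub r_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $(Y_i)$ solve $X_i=r_i+\sum_jd_{ij}X_j+l_i$. Then $l_j\sub Y_j$ for
all $j$, and so $l_i\sub r_i+\sum_jd_{ij}Y_j$. Thus $(Y_i)$ also solves
$X_i=r_i+\sum_jd_{ij}X_j$. So does $(r_i)$, whence $l_i\sub Y_i=r_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}.]
Take a state set $Q$ containing $e$ and $f$. Here and below, a subset of
$Q$ also denotes the sum of its members in a fixed order. For
$S,P\subseteq Q$ let $D_{S,P}$ be the set of points where each end of $P$
is an end of $S$. Put $l_{S,P}=[D_{S,P}]P$ and $r_{S,P}=S$.

Partition $D_{S,P}$ into cells. For a cell $C$ with next letter $a$, let
$S'$ and $P'$ be the sets of targets of the enabled steps of $S$ and $P$.
The successors of the points of $C$ lie in $D_{S',P'}$. Let the
coefficient from $(S,P)$ to $(S',P')$ be the sum of the terms $[C]a$ over
the cells that yield this pair. These coefficients are as in a
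deterministic system.

We have $[C]aS'\sub S$ by Lemma~\ref{lem:basic}(1), which gives the second
hypothesis of Lemma~\ref{lem:incl}. For the first, let $\beta$ be a branch
of $P$ enabled on a cell $C$. If $\beta$ is a step, then
$[C]\beta\sub[C]aP'=[C]a\,l_{S',P'}$. If it is an exit, then $S$ has an
enabled exit too, since $C\subseteq D_{S,P}$, and so
$[C]\beta\sub[C]\sub S$. The lemma yields $S+[D_{S,P}]P=S$. Take
$S=\{e\}$ and $P=\{f\}$, and multiply on the left by $[K]$.
\end{proof}

\section{Completeness for $\equiv$}
\label{sec:main}

We can now state the main result. Together with Theorem~\ref{thm:sound}
and Proposition~\ref{prop:ctx}, it says that \BT\ axiomatizes contextual
equivalence.

\begin{theorem}[Completeness]\label{thm:main}
For closed terms $e$ and $f$, if $e\equiv f$, then $\BT\vdash e=f$.
\end{theorem}

Its proof rests on a principle that turns certain circular arguments into
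derivations. Let $\Lambda$ be a finite set of \emph{claims}. A claim
$\lambda$ consists of closed terms $l_\lambda,r_\lambda$ and a regular set
$D_\lambda$, and it \emph{holds} if $l_\lambda=_{D_\lambda}r_\lambda$.

Suppose all points of a regular set $K$ have next letter $a$ and successor
in $D_\lambda$. Two terms form a \emph{$\lambda$-link} on $K$ if, in
either order, they are $=_K$ to
\[u+\tau a\,l_\lambda+v\qquad\text{and}\qquad u+\tau a\,r_\lambda+v\]
for some closed $u,v$ and some product $\tau$ of constants $\set_g$. A
\emph{reduction} on $K$ from $e$ to $f$ is a finite sequence of terms from
$e$ to $f$ in which neighbours are either $=_K$ or form a specified link.

\begin{proposition}\label{prop:narrow}
Suppose that for each claim $\lambda$ we are given
\begin{itemize}
\item a finite partition of $D_\lambda$ into regular sets, with on each
part a reduction from $l_\lambda$ to $r_\lambda$, and
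\item a nonempty set $M_\lambda(\pi)$ for each $\pi\in D_\lambda$.
\end{itemize}
Suppose also that, whenever $\lambda_1,\dots,\lambda_m$ are the claims of
the successive links in the reduction for $\lambda$ at $\pi$, the sets
$M_{\lambda_1}(\pi^+),\dots,M_{\lambda_m}(\pi^+)$ are pairwise disjoint
subsets of $M_\lambda(\pi)$. Then all claims hold.
\end{proposition}

\begin{proof}
Give the node $(\lambda,\pi)$ the children
$(\lambda_1,\pi^+),\dots,(\lambda_m,\pi^+)$. This generates a finite tree
below each node. Define the \emph{width} of a node as the largest number
of nodes on one level of its tree. The nodes on a level have the same
point and pairwise disjoint nonempty sets $M$, so they have different
claims. Hence all widths lie between $1$ and $|\Lambda|$.

No child is wider than its parent, and \emph{at most one child is as wide
as its parent}. Indeed, suppose that two children have width $n$, attained
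on levels $h\le h'$ respectively. The tree of the second child then has a
node on level $h$, so the parent has width at least $n+1$.

Let $D_\lambda^n$ be the set of $\pi\in D_\lambda$ for which
$(\lambda,\pi)$ has width at most $n$. It is regular. For the set of
claims on one level determines the set on the next, given the parts in
which the current point lies. So an MSO formula with one set variable per
claim describes all levels and can bound their sizes.

We prove $l_\lambda=_{D_\lambda^n}r_\lambda$ for all $\lambda$ by
induction on $n$. For $n=0$ the sets are empty. For $n>0$, partition
$D_\lambda^n$ into finitely many regular sets $C$, each inside one of the
given parts, on which the widths of the children are constant. By the
induction hypothesis and shifting, the two sides of a link whose child has
width below $n$ are $=_C$. At most one link remains. So either
$l_\lambda=_Cr_\lambda$, or $l_\lambda$ and $r_\lambda$ form a single
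$\lambda'$-link on $C$, where the successors of the points of $C$ lie in
$D^n_{\lambda'}$.

Introduce unknowns $L_\lambda,R_\lambda$. Their equations have one summand
for each $C$. In the first case it is $[C]l_\lambda$ in both equations. In
the second case the summands are
\[[C](u+\tau aL_{\lambda'}+v)\qquad\text{and}\qquad
[C](u+\tau aR_{\lambda'}+v),\]
assigned to $L_\lambda$ and $R_\lambda$ according to the direction of the
link. The tests $[C]$ are pairwise apart. So after distributing and
commuting this is a deterministic system. By shifting, it has the solution
\[L_\lambda=[D^n_\lambda]\,l_\lambda,\qquad
R_\lambda=[D^n_\lambda]\,r_\lambda.\]
The system is invariant under exchanging every $L_\lambda$ with
$R_\lambda$, so the exchanged tuple is a solution too.
Proposition~\ref{prop:sys} completes the induction. The case $n=|\Lambda|$
is the assertion.
\end{proof}

We apply this twice, for a fixed state set $Q$. For closed $e,h$, let
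$e\setminus h$ be the matcher that lists those results of $e$ whose ends
are not ends of $h$. Thus
\begin{equation}\label{eq:split}
(e+f)\setminus h\quad\text{is}\quad e\setminus h\quad
\text{followed by}\quad f\setminus(h+e).
\end{equation}
Let $K$ be a cell with next letter $a$, and let $h$ be a sum of enabled
branches. Write $h'\subseteq Q$ for the set of targets of its steps. For
$\pi\in K$, the ends of $h'$ at $\pi^+$ are the ends of $h$ at $\pi$ other
than the current position. So Theorem~\ref{thm:abs} gives
\begin{equation}\label{eq:push}
h+\tau ax=_Kh+\tau a(h'+x).
\end{equation}
Likewise, writing $\tau$ also for its effect at $\pi$, we have the
equality of lists
\begin{equation}\label{eq:sem}
(\tau ap\setminus h)(\pi)=\tau\triangleright(p\setminus h')(\pi^+).
\end{equation}
On a cell we tacitly replace a subset of $Q$ by the sum of its enabled
branches.

The first application concerns values that are bound to be overwritten.

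\begin{lemma}\label{lem:dead}
Let $g\in G$, $S\subseteq Q$ and $p\in Q$. Let $D$ be the set of points
where $p\setminus S$ is nonempty and all its results write $g$. Then
$S+\clr_g\,p=_DS+p$.
\end{lemma}

\begin{proof}
Fix $g$ and take these statements as claims, indexed by $(S,p)$. Let
$M_{S,p}(\pi)$ be the set of ends of $(p\setminus S)(\pi)$. On a cell
$K\subseteq D$, let $\beta_1,\dots,\beta_m$ be the enabled branches of $p$
and put $h_j=S+\beta_1+\dots+\beta_{j-1}$. Refine the cells so that
emptiness of each $\beta_j\setminus h_j$ is constant.

Starting from $S+\sum_j\clr_g\beta_j$, remove the factors $\clr_g$ from
left to right. Stage $j$ replaces the initial segment $h_j+\clr_g\beta_j$
by $h_j+\beta_j$. If $\beta_j\setminus h_j$ is empty, both are $=_Kh_j$ by
Theorem~\ref{thm:abs}. If one of the leading writes of $\beta_j$ is to
$g$, they are equal by W1. In the remaining case $\beta_j$ is a step
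$\tau ap_j$, since the results of $\beta_j\setminus h_j$ write $g$. By
\eqref{eq:sem}, the list $(p_j\setminus h_j')(\pi^+)$ is nonempty and all
its results write $g$. Moreover $\clr_g\beta_j=\tau a\,\clr_g\,p_j$. So by
\eqref{eq:push} this stage is a link for the claim $(h_j',p_j)$.

The set $M$ of that link consists of the ends of $\beta_j\setminus h_j$.
By \eqref{eq:split} these sets are disjoint subsets of $M_{S,p}(\pi)$, and
Proposition~\ref{prop:narrow} applies.
\end{proof}

The second application compares two terms. They may divide the same list
among their branches in different ways, which is why the claims are about
prefixes of lists.

\begin{lemma}\label{lem:prefix}
Let $S\subseteq Q$ and $p,q\in Q$. Let $D$ be the set of points where
$p\setminus S$ is a nonempty prefix of $q\setminus S$. Then
$S+p+q=_DS+q$.
\end{lemma}

\begin{proof}
Take these statements as claims, indexed by $(S,p,q)$, and let
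$M_{S,p,q}(\pi)$ be the set of ends of $(p\setminus S)(\pi)$. Partition
$D$ into cells on which the conditions ``$\beta\setminus h$ is empty'' and
``$\beta\setminus h$ is a prefix of $\gamma\setminus h$'' are constant,
for all enabled branches $\beta,\gamma$ and all sums $h$ of enabled
branches. These are finitely many conditions, since only the set of
summands of $h$ matters. Fix such a cell $K$.

\medskip\noindent\emph{Single branches.}
Suppose $\beta\setminus h$ is a nonempty prefix of $\gamma\setminus h$ on
$K$. We show that $h+\beta+\gamma$ and $h+\gamma$ are equal, or form one
link whose set $M$ consists of the ends of $\beta\setminus h$.

The two lists have the same first result. If its end is the current
position, then $\beta$ and $\gamma$ are exits with the same effect. So
$\beta=\gamma$ by W1, and we are done.

Otherwise $\beta$ is $\tau ap_1$ and $\gamma$ is $\tau'aq_1$. Let
$\pi=(w,i)\in K$. The effects of $\tau$ and $\tau'$ take only the value
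$i$, and no result at $\pi^+$ takes that value. Delete the entries with
value $i$ in \eqref{eq:sem}. This shows that $(p_1\setminus h')(\pi^+)$ is
a nonempty prefix of $(q_1\setminus h')(\pi^+)$. Further, let $g$ be set
by exactly one of $\tau,\tau'$. Every result of $(p_1\setminus h')(\pi^+)$
must write $g$, or else $g$ would get the value $i$ on one side only. By
Lemma~\ref{lem:dead}, shifting and \eqref{eq:push}, any product $\upsilon$
of $\set$ constants satisfies
\begin{align*}
h+\upsilon ap_1&=_Kh+\upsilon a(h'+p_1)\\
&=_Kh+\upsilon a(h'+\clr_g\,p_1)\ =_K\ h+\upsilon\,\clr_g\,ap_1.
\end{align*}
By W1 the last term does not depend on whether $\set_g$ occurs in
$\upsilon$. Changing one register at a time, we obtain
$h+\tau ap_1=_Kh+\tau'ap_1$. Therefore
\[h+\beta+\gamma=_Kh+\tau'a(h'+p_1+q_1),\qquad
h+\gamma=_Kh+\tau'a(h'+q_1).\]
This is a link for the claim $(h',p_1,q_1)$, with the required set $M$.

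\medskip\noindent\emph{Sums of branches.}
Let $h,U,V$ be sums of enabled branches such that $U\setminus h$ is a
prefix of $V\setminus h$ throughout $K$. We construct a reduction from
$h+U+V$ to $h+V$ whose links have pairwise disjoint sets $M$, consisting
of ends of $U\setminus h$. We use induction on the total number of
summands of $U$ and $V$. Note that a link remains a link when the same
summands are appended to both sides.

If $U$ has no summands there is nothing to do, so let $U=\beta+U_1$. If
$\beta\setminus h$ is empty, delete $\beta$ by Theorem~\ref{thm:abs} and
apply the induction hypothesis. Otherwise $V$ has a summand, say
$V=\gamma+V_1$. If $\gamma\setminus h$ is empty, delete $\gamma$ on both
sides in the same way. In the remaining case $\beta\setminus h$ and
$\gamma\setminus h$ are nonempty prefixes of $V\setminus h$, so one is a
prefix of the other.

\begin{enumerate}
\item Let $\beta\setminus h$ be a prefix of $\gamma\setminus h$. Removing
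it from $U\setminus h$ and $V\setminus h$ shows that
$U_1\setminus(h+\beta)$ is a prefix of $V\setminus(h+\beta)$. The
induction hypothesis leads from $h+\beta+U_1+V$ to
$h+\beta+\gamma+V_1$. The single-branch case leads from there to
$h+\gamma+V_1$.

\item Let $\gamma\setminus h$ be a prefix of $\beta\setminus h$. The
single-branch case, with the roles exchanged and read backwards, leads
from $h+\beta+U_1+V$ to $h+\gamma+U+\gamma+V_1$. By A2 this equals
$h+\gamma+U+V_1$. Now $U\setminus(h+\gamma)$ is a prefix of
$V_1\setminus(h+\gamma)$, so the induction hypothesis leads to
$h+\gamma+V_1$.
\end{enumerate}
In each case the single link, if there is one, accounts for the ends of a
prefix of $U\setminus h$, and the other links use only the remaining ends.
This completes the induction.

Taking for $h,U,V$ the enabled branches of $S,p,q$ gives the reductions
required by Proposition~\ref{prop:narrow}.
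\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Let $e\equiv f$, choose $Q$ containing both, and let $D$ be the set of
points where they have a result. Lemma~\ref{lem:prefix} with $S=\emptyset$
gives $e+f=_Df$. On the complement of $D$ both sides are provably $0$ by
Theorem~\ref{thm:empty}. Hence $e+f=f$. Theorem~\ref{thm:abs} gives
$e+f=e$, so $e=f$.
\end{proof}

\section{Adding atomic groups}
\label{sec:atomic}

The \emph{atomic group} $\at x$ keeps only the first result of $x$, if
there is one. Possessive iteration is $\at(x^*)$. With $d$ as in A5, all
matchers satisfy
\begin{equation}\label{eq:atomic}
\at1=1,\qquad \at(dx)=d\,\at x,\qquad \at(x+y)=\at x+\neg x\,\at y.
\end{equation}

\begin{theorem}
\BT\ together with \eqref{eq:atomic} is sound and complete for $\equiv$ on
closed terms with atomic groups.
\end{theorem}

\begin{proof}
Soundness follows from Theorem~\ref{thm:sound}. For completeness it
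suffices to eliminate atomic groups, innermost first. So let $e$ contain
none, and take a state set $Q\ni e$. Partition all points into cells on
which it is constant which enabled branches have a result. Let $C$ be such
a cell, and let $\beta_1,\dots,\beta_m$ be the enabled branches of
$p\in Q$. By \eqref{eq:atomic},
\[[C]\,\at p=\at([C]p)=
\textstyle\sum_j[C]\,\neg\beta_1\cdots\neg\beta_{j-1}\,\at\beta_j.\]
Since $0$ is a test, $\at0=0$. If $\beta_j$ has no result on $C$, then
$[C]\,\at\beta_j=\at([C]\beta_j)=0$. If it has one, then
$[C]\neg\beta_j=0$. So only the first successful branch contributes, and
$[C]\,\at p$ equals $0$, or $[C]\sigma$, or $[C]\tau a\,\at p'$ with
$p'\in Q$.

Summing over the cells shows that the terms $\at p$ solve a deterministic
system written without atomic groups. By Proposition~\ref{prop:sys} this
system has a solution without atomic groups. The uniqueness argument there
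uses only I4 and derivable open equations, so it also applies to solutions
in the larger signature. Hence $\at e$ is provably equal to a term without
atomic groups.
\end{proof}

\section{Expressiveness}
\label{sec:exp}

A \emph{prioritized automaton} is a finite set $Q$ of unknowns, with for
each $p\in Q$ an equation whose right-hand side is a basic form with
targets in $Q$. By induction on the length of the remaining input, these
equations have exactly one solution in matchers. By
Lemma~\ref{lem:states}, every closed term denotes a component of such a
solution. The width argument gives the converse.

\begin{theorem}\label{thm:kleene}
Every state of a prioritized automaton is equivalent to a closed term.
\end{theorem}

\begin{proof}
The description by paths in Lemma~\ref{lem:mso} applies to automata as
well. For $S\subseteq Q$ and $p\in Q$, let $D_{S,p}$ be the regular set
where $p\setminus S$ is nonempty, and let $M_{S,p}(\pi)$ be its set of
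ends. Choose cells, branches $\beta_j$ and sums $h_j$ as in
Lemma~\ref{lem:dead}. By \eqref{eq:split} and \eqref{eq:sem}, on each cell
the matcher $p\setminus S$ is a sum of at most one exit and of matchers
$\tau a(p_j\setminus h_j')$, with nonempty and pairwise disjoint sets of
ends. Take the pairs $(h_j',p_j)$ as children. As in
Proposition~\ref{prop:narrow}, the widths are bounded, the sets
$D^n_{S,p}$ of width at most $n$ are regular, and at most one child is as
wide as its parent.

We show by induction on $n$ that the restriction of $p\setminus S$ to
$D_{S,p}^n$ is denoted by a term. For $n=0$ take $0$. For $n>0$, refine
the cells by the widths of the children, and insert the terms already
found for children of width below $n$. At most one unknown remains on each
cell. So the restrictions satisfy, as matchers, a deterministic system.
This system has a solution in closed terms by Proposition~\ref{prop:sys}.
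It has only one solution in matchers, since its coefficients consume
letters. Finally take $S=\emptyset$ and $n$ large.
\end{proof}

Lookarounds cannot be omitted from this theorem, even for automata without
guards or writes.

\begin{theorem}\label{thm:no}
Let $A=\{a,b,\langle,\rangle\}$. The state $X$ of the automaton
\[X=aX+1+bX+\langle\,Y,\qquad Y=aY+1+bY+{\rangle}\,X\]
is not equivalent to any term built from constants by choice,
concatenation, and greedy and lazy iteration.
\end{theorem}

\begin{proof}
The words matched by $X$ form the prefix-closed language $L$ in which the
two brackets alternate, starting with $\langle$. If $uz\in L$ and $z$ is
nonempty, then the match $uz$ precedes the match $u$ exactly when $z$
begins with $a$.

Suppose such a term $e$ is equivalent to $X$. A \emph{run} of $e$
traverses the term, reading its letters and making a choice at each sum
and at each decision whether to iterate, without empty iterations. Runs
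are ordered lexicographically by the priority of their choices. Since $e$
has no lookarounds, a run does not depend on unread input. For $u\in L$
let $r(u)$ be the least complete run that reads $u$. The matches of $e$ on
any word are then ordered as their runs $r(u)$ are. Write $r(uz)|u$ for
the shortest initial part of $r(uz)$ that reads $u$. For fixed $u$ there
are finitely many such initial parts, and restriction to them weakly
preserves the order.

We claim that for each $u\in L$ there is $v\in\{a,b\}^*$ such that
$r(uvz)|u$ is the same for all $z$ with $uvz\in L$. Let $N(v)$ be the
smallest interval of initial parts that contains all these restrictions,
and choose $v$ with $N(v)$ minimal. Then $N(va)=N(v)=N(vb)$. The initial
part $r(uv)|u$ is an upper bound of $N(va)$ and a lower bound of $N(vb)$.
So $N(v)$ has one element, as claimed.

Let $u_0$ be the empty word. Given $u_n$, take $v_n$ from the claim, and
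let $u_{n+1}$ be $u_nv_n$ followed by the bracket that is allowed next. By
the claim, the partial runs $r(u_nv_n)|u_n$ extend one another, so they
determine an infinite run. A subterm that is not inside an iteration is
entered at most once. Hence this run, after reading some word $x$, enters
an outermost iteration and never leaves it.

Choose $n$ so large that $u_n$ extends $x$ by a word containing a bracket.
The complete runs $r(u_nv_n)$ and $r(u_{n+1}v_{n+1})$ read $xyz$ and
$xy'z'$, where $y$ and $y'$ are the words read inside that iteration. They
leave it no earlier than after $u_n$ and $u_{n+1}$ respectively. So $xy$
has $n$ brackets, $xy'$ has $n+1$, and $y$ has at least one. Since the
language of an iteration is closed under concatenation, $e$ matches both
$xyyz$ and $xy'yz$. The first bracket of the last factor $y$ is preceded
by $n$ brackets in one word and by $n+1$ in the other. So these words
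cannot both lie in $L$, a contradiction.
\end{proof}

\section{Conclusions}
\label{sec:conc}

Contextual equivalence of backtracking regular expressions with captures,
atomic groups and lookaround tests has a finite axiomatization by
conditional equations. Uniqueness of fixed points is needed for a single
unknown with a single occurrence. The expressions define exactly the
behaviours of prioritized automata.

Three questions are left open. First, our derivation of an equation
without lookarounds may pass through terms with lookarounds. We do not
know whether a finite system can avoid this; Theorem~\ref{thm:no} shows
that its completeness proof could not solve arbitrary automata. Second, we
have not treated equations with variables. Third, JavaScript and Perl keep
the captures made inside a positive lookaround, and our signature does not
express this.

\paragraph{Related work.}
The closest results, and the sources of the techniques used, fall into
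four groups.

\begin{enumerate}
\item \emph{Axioms with unordered choice.} Rule I4 is a two-sided form of
Salomaa's rule~\cite{Sal}. Laws for lookarounds were collected by Mamouras
and Chattopadhyay~\cite{MC}. Nakamura~\cite{Nak} gives a complete dynamic
logic for lookahead, which also covers substitution-closed equivalence.
His semantics is relational, so it records neither priorities nor
captures. For lookahead alone, Section~\ref{sec:empty} is a counterpart of
his result on languages. Axioms T3--T5 are familiar from domain
semirings~\cite{DS}. Solving systems without left distributivity is a
known obstacle in Milner's calculus~\cite{Mil} and in guarded Kleene
algebra with tests, where the completeness theorem of~\cite{GKAT} assumes
uniqueness for systems of every size.

\item \emph{Backtracking semantics.} The greedy order was formalized by
Frisch and Cardelli~\cite{FC}. Prioritized automata and transducers are
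studied in~\cite{BDM,BM}; the latter paper also considers the decision
problem for equivalence with captures. Our writes are the tags of
Laurikari~\cite{Lau}. The semantics of~\cite{BDP} records all matches of a
JavaScript expression in order. Its contexts may contain backreferences,
and so can observe more than ours.

\item \emph{Deleting repetitions.} Bergstra and Ponse~\cite{BP} prove
completeness for memorizing valuations by equationally removing repeated
queries from basic forms, which bounds the depth of an evaluation tree.
Here the removal concerns repeated outcomes and bounds the width of a
search tree. Operationally it corresponds to discarding duplicate threads
in the simulations of Thompson~\cite{Tho} and Pike (see~\cite{Cox}).
Zhuchko, Maarand, Veanes and Ebner~\cite{ZMVE} use deduplication without
commutativity to show that there are finitely many derivatives.

\item \emph{Other tools.} State sets are an ordered version of Antimirov's
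partial derivatives~\cite{Ant}. The induction in
Proposition~\ref{prop:narrow}, in which at most one child keeps the rank
of its parent, has the pattern of induction on Strahler
numbers~\cite{ELS}.
\end{enumerate}

\end{document}
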